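\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title[Complete symmetry algebras of BKP hierarchies]{Complete symmetry algebras of the dispersionless and multicomponent BKP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
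We determine all local symmetries of the Sato equations of the dispersionless BKP hierarchy and of the $N$-component BKP hierarchy. No bound is put on their order, and they may depend explicitly on the independent variables. They are the flows of Orlov--Schulman type, together with one scaling in the first case and the constant rotations $\so_N$ in the second. The $N$-component hierarchy carries a faithful action of the skew $N\times N$ matrices over the whole quantum torus, of which an $N$-fold product is the diagonal part. For the dispersionless hierarchy the torus flows close without a perturbative term, and no local symmetries form a quantum torus algebra when $q$ is not a root of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The KP hierarchy and its reduction of type B can be written as commuting flows on a dressing operator, and infinite dimensional Lie algebras act on their solutions \cite{DJKM}. For the multicomponent BKP hierarchies, Kac and van de Leur \cite{KL} developed the Sato equations and related the symmetries of wave functions to those of tau functions.

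The additional symmetries of the KP hierarchy go back to Orlov and Schulman \cite{OS}. Orlov and Winternitz \cite{OW} enlarged this family and extracted from it the point symmetries of the individual equations, which contain arbitrary functions of one time. Exponential generators lead to the quantum torus algebra \cite{NT,LH}.

For the BKP hierarchy and its dispersionless limit, additional symmetries were constructed by Takasaki \cite{T}; see also \cite{vdL,Tu}, and \cite{Wu,CCW} for two components. Li \cite{Li} introduced torus flows for the dispersionless and multicomponent BKP hierarchies. He stated that the former satisfy quantum torus relations broken by a perturbative term, and that the latter form $N$ copies of the positive half of the quantum torus algebra. Similar $N$-fold products were later given for the multicomponent CKP and modified KP hierarchies \cite{LL,LC}.

These papers construct families of symmetries. As far as we know, it has not been decided whether there are others, even for the scalar BKP hierarchy. We answer this question for symmetries that are local in the dressing variables (Definition \ref{def}); nonlocal flows are not considered. The results are as follows.
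\begin{enumerate}
\item Every local symmetry of the $N$-component hierarchy, $N\ge1$, is a flow of Orlov--Schulman type plus a constant rotation. Every local symmetry of the dispersionless hierarchy is such a flow plus a scaling. Both algebras are given explicitly (Theorems \ref{main-d} and \ref{main-N}). This is the main result.
\item The torus symmetry of the $N$-component hierarchy extends from diagonal matrices over half of the quantum torus to all skew matrices over the whole torus (Theorem \ref{torus-N}).
\item The loss of the quantum torus in the dispersionless hierarchy does not depend on a choice of generators: its full local symmetry algebra contains no copy of it (Theorem \ref{nogo}).
\end{enumerate}
The two commutation formulas of \cite{Li}, and the projection used there for $N\ge2$, need corrections. We give them in Remarks \ref{rem-d}, \ref{rem-proj} and \ref{rem-N}.

We use the symbolic method of Gelfand and Dikii, as developed for symmetries in \cite{SW,W}, and the idea of Zakharov and Schulman \cite{ZS} that wave resonances constrain invariants. The two-wave solution has poles at resonance, whereas a local symmetry has polynomial symbols. Cancellation of the poles determines the leading term of a symmetry, and a descent on the weight removes the other terms.

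Section 2 sets up the dispersionless BKP hierarchy and its symbols. Section 3 classifies its symmetries and treats its torus flows. Section 4 sets up the multicomponent BKP hierarchy. Section 5 gives its matrix quantum torus symmetry and its complete symmetry algebra.

\section{BKP hierarchy and its dispersionless limit}

For a pseudo-differential operator $A$ with formal adjoint $A^*$, put $A^\dagger=\pa^{-1}A^*\pa$. The BKP hierarchy is the system
\[
\frac{\pa\Phi}{\pa t_n}=-(\Phi\pa^n\Phi^{-1})_{<0}\Phi,\qquad n=1,3,5,\dots,
\]
for $\Phi=1+O(\pa^{-1})$ with $\Phi^\dagger=\Phi^{-1}$. Its dispersionless limit \cite{T} is described below in a notation that will also serve in Section 4.

For a differential algebra $(\mathcal B,\pa)$, let $\g(\mathcal B)$ be the Lie algebra of odd Laurent series in $k^{-1}$ over $\mathcal B$, with
\[
[f,g]=\{f,g\}=f_k\,\pa g-g_k\,\pa f .
\]
Positive and negative powers of $k$ give subalgebras $\g_\pm$ with $\g=\g_+\oplus\g_-$. The dressing function and the Lax function are
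\[
\varphi=\sum_{j\ge0}u_jk^{-2j-1},\qquad L=e^{\ad\varphi}k .
\]
Let $\A^r$ be the space of homogeneous polynomials of degree $r$ in the $u_j$ and their $x$-derivatives. Let $\F$ be the algebra of polynomials, of formal power series, or of complex smooth or analytic functions on an open box, in the variables $x,t_3,t_5$. Its partial derivatives are denoted by $\pa_1,\pa_3,\pa_5$. The remaining times $t_1,t_7,t_9,\dots$ are denoted by $s$.

A \emph{local flow} is a continuous $\F$-linear derivation $X$ of $\prod_{r\ge0}\F\otimes\A^r$ that commutes with the total $x$-derivative $\pa$. Thus each $Xu_j$ may be any differential polynomial over $\F$, or any series of these of increasing degree. A local flow is determined by
\[
\omega_X=\frac{e^{\ad\varphi}-1}{\ad\varphi}(X\varphi),
\]
which is $(X\Phi)\Phi^{-1}$ for $\Phi=e^\varphi$. For $a\in\g(\F)$ define the local flow $\delta_a$ by
\[
\omega_{\delta_a}=-(e^{\ad\varphi}a)_- .
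\]
Then $\delta_a\varphi=-a_-+O(\varphi)$, and
\begin{equation}\label{expand}
\delta_a\varphi=[a,\varphi]_-+\tfrac12\bigl[\varphi,[a,\varphi]_+\bigr]_-+O(\varphi^3)\qquad\text{if }a\in\g_+(\F).
\end{equation}

\begin{definition}\label{def}
Put $H_{t_n}=k^n$. The dispersionless BKP hierarchy is the system of Sato equations $\pa\varphi/\pa t=\delta_{H_t}\varphi$, where $t$ runs over the times. A \emph{local symmetry} is a formal power series in $s$, with local flows as coefficients, that commutes with every $\pa/\pa t+\delta_{H_t}$. An element $a\in\g(\F)[[s]]$ is \emph{flat} if $\pa a/\pa t=[H_t,a]$ for every $t$.
\end{definition}

Let $\sigma$ be a derivation of $\g$ that acts on each coefficient by a constant linear map, and define the local flow $J_\sigma$ by $J_\sigma\varphi=\sigma\varphi$. The following relations are standard; compare \cite{OW,T}.

\begin{proposition}\label{comm}
One has
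\[
[\delta_a,\delta_b]=-\delta_{[a,b]},\qquad [J_\sigma,\delta_a]=-\delta_{\sigma a},\qquad
[\pa/\pa t+\delta_{H_t},\delta_a]=\delta_{\pa a/\pa t-[H_t,a]} .
\]
In particular $\delta_a$ is a local symmetry when $a$ is flat.
\end{proposition}

\begin{proof}
Write $\hat a=e^{\ad\varphi}a$. We have $X\hat a=[\omega_X,\hat a]$ and the Maurer--Cartan identity $\omega_{[X,Y]}=X\omega_Y-Y\omega_X-[\omega_X,\omega_Y]$. Hence
\[
\omega_{[\delta_a,\delta_b]}=[\hat a_-,\hat b]_-+[\hat a,\hat b_-]_--[\hat a_-,\hat b_-]=[\hat a,\hat b]_- .
\]
This proves the first and third relations. The expression $\delta_a\varphi$ is built from $a$ and $\varphi$ by brackets and projections, so $\sigma(\delta_a\varphi)=J_\sigma(\delta_a\varphi)+\delta_{\sigma a}\varphi$. The left side equals $\delta_aJ_\sigma\varphi$, which gives the second relation.
\end{proof}

We call $\delta_a$, with $a$ flat, a flow of \emph{Orlov--Schulman type}. For $n=1,3,5$ put
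\[
\Delta_n=\delta_{k^n},\qquad D_n=\pa_n+\Delta_n .
\]
Since $\Delta_1\varphi=\pa\varphi$, we have $D_1=\pa$.

We use two gradings. For an $\F$-linear derivation $X$, let $X^{(r)}:\A^1\to\F\otimes\A^r$ be its part of degree $r$. The linear part $X^{(1)}$ is extended to products by the Leibniz rule. For derivations with $X^{(0)}=0$, the relation $X\equiv Y$ means that the linear and quadratic parts agree. It is compatible with commutators.

Next give $\pa^iu_j$ the weight $2j+1+i$, and give $\F$ the weight $0$. We say that $X$ has \emph{weight $\le d$} if $X^{(1)}$ and $X^{(2)}$ raise weights by at most $d$. The part of $(X^{(1)},X^{(2)})$ that raises weights by exactly $d$ is denoted by $X_{[d]}$.

The \emph{symbol} of $F\in\A^r$ is the multilinear part of $F(\varphi_1+\dots+\varphi_r)$ at $x=0$, where $\varphi_i=e^{\xi_ix}k/(k^2-\kappa_i)$. Thus $\pa^iu_j$ has symbol $\xi^i\kappa^j$, and $\A^1=\C[\xi,\kappa]$. We identify elements of $\A^r$ with their symbols. The linear part of $\Delta_n$ acts on $\A^r$ as multiplication by
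\[
p_n=n\sum_{i=1}^r\xi_i\kappa_i^{(n-1)/2}.
\]

\begin{lemma}\label{symbols}
\begin{itemize}
\item[(a)] Let $a\in\g_+(\F)$ have order $d$ and leading term $\sum f_ia_i$, with $f_i\in\F$ and $a_i\in\g_+(\C)$ homogeneous of order $d$. Then $\delta_a$ has weight $\le d$, and $(\delta_a)_{[d]}\equiv\sum f_i\delta_{a_i}\not\equiv0$. Every nonzero sum $\sum f_ia_i$ of this kind is a leading term.
\item[(b)] On $\A^1$ one has $p_3=p_1\theta$, and $\A^1$ is a finitely generated $\C[p_1,\theta]$-module.
\item[(c)] Some polynomial $Q(p_1,p_3,p_5)$, homogeneous of weight $6$, vanishes for $r=1$ and is nonzero for every $r\ge2$.
\item[(d)] There is a linear map $\beta$ from $\A^1$ to rational two-wave symbols such that $p_n\beta-\beta p_n=\Delta_n^{(2)}$ for $n=1,3,5$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Give $k$ the weight $1$, so that $\varphi$ has weight $0$. The bracket preserves the weight, except that a derivative falling on $\F$ lowers it. This gives the formula for $(\delta_a)_{[d]}$. It is nonzero because the linear part of $\delta_{k^d}$ is multiplication by $d\,\xi\kappa^{(d-1)/2}$. The last assertion is clear.

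(b) Take $\theta=3\kappa$.

(c) Take $Q=9p_1p_5-5p_3^2=45\sum_{i<j}\xi_i\xi_j(\kappa_i-\kappa_j)^2$.

(d) By \eqref{expand}, $\Delta_1^{(2)}=0$ and
\begin{align*}
\Delta_3^{(2)}u_j&=-\tfrac32\bigl((2j+1)u_0''u_j+u_0'u_j'\bigr),\\
\Delta_5^{(2)}u_j&=-\tfrac52\bigl((2j+3)u_0''u_{j+1}+3u_0'u_{j+1}'+(2j+1)u_1''u_j+u_1'u_j'\bigr).
\end{align*}
Let $\lambda\in\A^1$, put $\xi=\xi_1+\xi_2$, and evaluate $\lambda$ and $\lambda_\kappa$ at $(\xi,\kappa_1)$. In symbols,
\begin{align*}
\Delta_3^{(2)}\lambda&=-\tfrac32\bigl(\xi\xi_2\lambda+2\xi_2^2\kappa_1\lambda_\kappa\bigr)+(1\leftrightarrow2),\\
\Delta_5^{(2)}\lambda&=-\tfrac52\bigl(\xi\xi_2(3\kappa_1+\kappa_2)\lambda+2\xi_2^2\kappa_1(\kappa_1+\kappa_2)\lambda_\kappa\bigr)+(1\leftrightarrow2).
\end{align*}
Define
\begin{equation}\label{beta-d}
\beta\lambda=A\lambda+B\lambda_\kappa+(1\leftrightarrow2),\qquad
A=-\frac{\xi(\kappa_1+\kappa_2)}{2(\kappa_1-\kappa_2)^2},\quad B=\frac{\xi_2\kappa_1}{\kappa_1-\kappa_2}.
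\end{equation}
If $p_n=\xi P(\kappa)$ on $\A^1$, then
\[
(p_n\beta-\beta p_n)\lambda=\xi_2\bigl(P(\kappa_2)-P(\kappa_1)\bigr)(A\lambda+B\lambda_\kappa)-\xi P'(\kappa_1)B\lambda+(1\leftrightarrow2).
\]
Substituting $P=1,\,3\kappa,\,5\kappa^2$ gives the three required expressions.
\end{proof}

\section{Complete symmetry algebra of the dispersionless BKP hierarchy}

The next two lemmas use only Proposition \ref{comm} and the statements (a)--(d), so they will apply to the multicomponent hierarchy as well. Call a local flow $X$ \emph{admissible} if $X^{(0)}=0$ and
\begin{equation}\label{adm}
[D_n,X]=\delta_{b_n},\qquad b_n\in\g(\F),\quad n=3,5 .
\end{equation}
The left side has no part of degree $0$, so in fact $b_n\in\g_+(\F)$. Also $[D_1,X]=0$.

\begin{lemma}\label{bound}
An admissible flow $X$ has weight $\le d$ for some $d$. If $X\equiv0$, then $X=0$.
\end{lemma}

\begin{proof}
For $\lambda\in\A^1$ we have $X(p_1\lambda)=\pa X\lambda$ and, modulo cubic terms,
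\[
\pa X(\theta\lambda)=X(p_3\lambda)=D_3X\lambda-X^{(1)}\Delta_3^{(2)}\lambda-\delta_{b_3}\lambda .
\]
Choose $d$ so that $b_3$ has order $\le d+3$ and so that the weight bound holds on a finite set of homogeneous generators of $\A^1$ over $\C[p_1,\theta]$. The operator $\pa$ raises the highest weight of a nonzero element of $\F\otimes\A^r$, $r\ge1$, by exactly one. So the two formulas carry the bound from $\lambda$ to $p_1\lambda$ and $\theta\lambda$. This proves it first for $X^{(1)}$ and then for $X^{(2)}$.

If $X\equiv0$, then $b_3=b_5=0$ by (a). Suppose that $X^{(r)}$, $r\ge3$, is the lowest nonzero part of $X$. Then $X^{(r)}p_n=(p_n+\pa_n)X^{(r)}$ for $n=1,3,5$, so by (c)
\[
Q(p_1+\pa_1,p_3+\pa_3,p_5+\pa_5)X^{(r)}\lambda=0 .
\]
The highest weight part of $X^{(r)}\lambda$ is therefore killed by the nonzero polynomial $Q(p_1,p_3,p_5)$. Hence $X^{(r)}=0$, a contradiction.
\end{proof}

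\begin{lemma}\label{poles}
Let $Y$ be a derivation with constant coefficients and $Y^{(0)}=0$, such that $[\Delta_m,[\Delta_n,Y]]\equiv0$ for $m,n=1,3,5$. Suppose that $Y^{(1)}$ acts on symbols as a differential operator of order $\le1$ with rational coefficients. Then
\[
Y^{(2)}=Y^{(1)}\beta-\beta Y^{(1)} .
\]
In particular the right side has no poles.
\end{lemma}

\begin{proof}
The operator $Y^{(1)}$ acts on rational two-wave symbols as the sum of its actions on the two waves. Put $\widetilde Y=Y^{(2)}-[Y^{(1)},\beta]$. The derivation $Z=[\Delta_n,Y]$ has
\[
Z^{(1)}=[p_n,Y^{(1)}],\qquad Z^{(2)}=[p_n,Y^{(2)}]-[Y^{(1)},\Delta_n^{(2)}].
\]
By (d) and the Jacobi identity, $\widetilde Z=[p_n,\widetilde Y]$. Applying this twice gives $[p_m,[p_n,\widetilde Y]]=0$. A map from $\A^1$ to rational two-wave symbols that commutes with $p_1,p_3,p_5$ commutes with $Q$, and so vanishes by (c). Thus $[p_n,\widetilde Y]=0$ for each $n$, and then $\widetilde Y=0$.
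\end{proof}

The operator $\sigma=1-k\pa_k$ is a derivation of the Poisson bracket. Put $J=J_\sigma$. Then $Ju_j=(2j+2)u_j$, so $J^{(1)}=2+2\kappa\pa_\kappa$, and $[\delta_{k^n},J]=(1-n)\delta_{k^n}$. Consequently the scaling flow
\[
S=J+\sum_{n\ \mathrm{odd}}(n-1)t_n\delta_{k^n}
\]
is a local symmetry. Let $\p$ be the span of $J$ and the $\delta_a$ with $a\in\g_+(\C)$. It is graded by nonnegative weights and has finite dimensional components.

\begin{proposition}\label{key-d}
Let $Y$ be a derivation with constant coefficients and $Y^{(0)}=0$. Suppose that $[\Delta_1,Y]\equiv0$ and $[\Delta_n,Y]\equiv\delta_{a_n}$, with $a_n\in\g_+(\C)$, for $n=3,5$. Then $Y$ is congruent to an element of $\p$.
\end{proposition}

\begin{proof}
The linear parts of the $\delta_a$, $a\in\g_+(\C)$, are the multiplications by $\xi P(\kappa)$ with $P$ any polynomial. So $Y^{(1)}$ commutes with $\xi$, and its commutator with $\kappa$ is a polynomial $\nu(\kappa)$. Therefore
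\[
Y^{(1)}=\mu(\xi,\kappa)+\nu(\kappa)\pa_\kappa
\]
with $\mu$ a polynomial. By Lemma \ref{poles}, $Y^{(1)}\beta(1)-\beta(\mu)$ has no pole. Put $\kappa_1=\kappa+\eta/2$ and $\kappa_2=\kappa-\eta/2$, and omit the argument $\kappa$. From \eqref{beta-d},
\[
\beta(1)=-\frac{2\xi\kappa}{\eta^2},\qquad
\beta(\mu)=-\frac{2\xi\kappa\mu(\xi)}{\eta^2}+\frac{(\xi_2-\xi_1)\kappa\mu_\kappa(\xi)}{\eta}+O(1).
\]
The vanishing of the coefficients of $\eta^{-2}$ and $\eta^{-1}$ gives
\begin{gather*}
\kappa\bigl(\mu(\xi_1+\xi_2)-\mu(\xi_1)-\mu(\xi_2)\bigr)=\nu-2\kappa\nu',\\
(\xi_1-\xi_2)\mu_\kappa(\xi_1+\xi_2)=(\xi_1+\xi_2)\bigl(\mu_\kappa(\xi_1)-\mu_\kappa(\xi_2)\bigr).
\end{gather*}
The first equation implies $\mu=\xi P(\kappa)+c(\kappa)$ with $\kappa c=2\kappa\nu'-\nu$. The second then gives $c'=0$. As $\nu$ is a polynomial, $\nu=c\kappa$. Hence $Y^{(1)}$ is the linear part of $\delta_a+\frac c2J$ for some $a\in\g_+(\C)$. Lemma \ref{poles}, applied to the difference, shows that the quadratic parts also agree.
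\end{proof}

\begin{theorem}\label{main-d}
The local symmetries of the dispersionless BKP hierarchy are exactly the flows
\[
\delta_a+cS,\qquad a\ \text{flat},\quad c\in\C,
\]
and $a,c$ are unique. A flat element is determined by its value at $s=0$. These values are exactly the series
\[
\sum_{j\le d,\ j\ \mathrm{odd}}f_j(\Theta)k^j,\qquad \Theta=t_5+\tfrac35t_3k^{-2}+\tfrac15xk^{-4},
\]
where $d\in\Z$, the $f_j(t_5)\in\F$ are arbitrary functions of one variable, and $f_j(\Theta)$ means the Taylor expansion at $t_5$.
\end{theorem}

\begin{proof}
These flows are symmetries. If $\delta_a+cJ=0$, the part of degree $0$ gives $a_-=0$, then (a) gives $a=0$, and so $c=0$. This proves uniqueness.

It is enough to show that a local flow $X$ commuting with $D_3$ and $D_5$ equals $\delta_a+cJ$, with $a\in\g(\F)$ and $c\in\C$. Indeed, applying this to each Taylor coefficient writes a local symmetry as $\delta_a+cS$ with $a\in\g(\F)[[s]]$ and $c\in\C[[s]]$. Proposition \ref{comm} and uniqueness then force $a$ to be flat and $c$ to be constant.

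\emph{Step 1: descent to weight zero.} Subtract $\delta_a$ with $a\in\g_-(\F)$ so that $X^{(0)}=0$. Now $X$ is admissible. If $X\not\equiv0$, let $d$ be its highest weight, which exists by Lemma \ref{bound}. By (a) and \eqref{adm}, $b_n$ has order $\le d+n$, and
\[
[\Delta_1,X_{[d]}]\equiv0,\qquad[\Delta_n,X_{[d]}]\equiv(\delta_{b_n})_{[d+n]},\quad n=3,5 .
\]
Expand $X_{[d]}=\sum f_iY_i$ along a basis $(f_i)$ of the vector space $\F$. By (a) and Proposition \ref{key-d}, each $Y_i$ is congruent to an element of $\p$ of weight $d$. Such elements are determined by their values on finitely many $\lambda\in\A^1$, so the sum is finite. In particular $d\ge0$. If $d\ge1$, then by (a) we can subtract some $\delta_a$, $a\in\g_+(\F)$, and lower the weight. The new flow is again admissible. After finitely many steps, $X$ has weight $\le0$ and $X_{[0]}$ is congruent to an element of $\F\otimes\p$.

\emph{Step 2: weight zero.} We have $X_{[0]}\equiv fJ$ with $f\in\F$. Since $u_0$ spans the lowest weight of $\A^1$, it follows that $X^{(1)}u_0=2fu_0$. Let $n=2i+1\in\{3,5\}$. The linear part of \eqref{adm}, applied to $u_0$, is
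\[
2(\pa_nf)u_0+2nfu_i'-n\,\pa(X^{(1)}u_i)=\res_k\{b_n,\varphi\}=\pa\res_k\bigl((b_n)_k\,\varphi\bigr).
\]
Variational derivatives with respect to $u_0$ and $u_i$ give $\pa_nf=\pa_1f=0$. So $f$ is constant, and $X-fJ$ is admissible of weight $\le-1$. Step 1 excludes a negative highest weight. Thus $X-fJ\equiv0$, and $X=fJ$ by Lemma \ref{bound}.

\emph{Step 3: flat elements.} The $H_t$ commute. Hence restriction to $s=0$ is a bijection from flat elements onto the solutions in $\g(\F)$ of $\pa_na=[k^n,a]$, $n=3,5$; its inverse is $\exp(\sum_is_i\ad H_{s_i})$. Both $\Theta$ and $k$ solve these two equations, and so does $f(\Theta)k^j$. Conversely let $a=\sum_{j\le d}a_jk^j$ be a solution. The equation for $n=5$ gives $\pa_1a_d=\pa_1a_{d-2}=0$, and the equation for $n=3$ then gives $\pa_3a_d=0$. So $a_d=f_d(t_5)$. Subtract $f_d(\Theta)k^d$ and repeat.
\end{proof}

We turn to the torus flows. Let $\K=\C[[\epsilon,h]]$ and $\Gamma=x+\sum_nnt_nk^{n-1}$. For $m,n\in\Z$ put
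\[
g_{m,n}=e^{\epsilon m\Gamma}(e^{hnk}-e^{-hnk}),\qquad \pa_{m,n}=-\delta_{g_{m,n}} .
\]
The Taylor coefficients of $g_{m,n}$ in $\epsilon,h$ are flat. The parameter $\epsilon$ only counts the degree of $g_{m,n}$ in $x$ and the times. Up to sign, the flows of \cite{Li} are obtained for $\epsilon=1$ and $q=e^h$.

For an invertible element $q^{1/2}\in\K$, the \emph{quantum torus} $QT$ is the $\K$-algebra with basis $T_{m,n}$, $m,n\in\Z$, and product
\begin{equation}\label{QT}
T_{m,n}T_{m',n'}=q^{(nm'-mn')/2}\,T_{m+m',n+n'} .
\end{equation}
Let $QT_+$ and $QT^B_+$ be the Lie subalgebras spanned by the $T_{m,n}$ and by the $T_{m,n}-T_{m,-n}$ respectively, with $m,n\ge0$.

\begin{theorem}\label{nogo}
The torus flows of the dispersionless BKP hierarchy satisfy
\begin{equation}\label{classical}
[\pa_{m,n},\pa_{m',n'}]=\epsilon h\bigl((nm'-mn')\pa_{m+m',n+n'}-(nm'+mn')\pa_{m+m',n-n'}\bigr).
\end{equation}
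Let $\mathfrak s$ be the Lie algebra of all local symmetries of this hierarchy. If $q$ is not a root of unity, neither $QT_+$ nor $QT_+^B$ has an injective $\K$-linear homomorphism into $\mathfrak s[[\epsilon,h]]$.
\end{theorem}

\begin{proof}
Since $\{k,\Gamma\}=1$, the functions $e_{m,n}=e^{\epsilon m\Gamma+hnk}$ satisfy
\[
\{e_{m,n},e_{m',n'}\}=\epsilon h(nm'-mn')e_{m+m',n+n'} .
\]
Together with Proposition \ref{comm} this gives \eqref{classical}.

By Theorem \ref{main-d}, the map $-(\delta_a+cJ)\mapsto\{a,\cdot\}-ck\pa_k$ embeds $\mathfrak s$ in a Lie algebra of vector fields in the two variables $x,k$. Such vector fields satisfy
\begin{equation}\label{PI}
\sum_{\tau\in S_9}\operatorname{sgn}(\tau)\,\ad V_{\tau(9)}\cdots\ad V_{\tau(1)}\,V_0=0 .
\end{equation}
Identities of this kind are classical \cite{R}; here is the argument. Each term of the iterated bracket is a product of one differentiated coefficient of each $V_i$, with nine differentiations in total. Label a factor by its component and its multi-index. A term survives the alternation only if the factors from $V_1,\dots,V_9$ have different labels. There are two labels of order $0$ and four of order $1$, so this needs at least $4+3\cdot2=10$ differentiations. Hence \eqref{PI} holds in $\mathfrak s$, and by multilinearity in $\mathfrak s[[\epsilon,h]]$.

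It remains to see that \eqref{PI} fails in $QT_+$ and $QT^B_+$. We may extend scalars to the fraction field of $\K$. The algebra $QT$ acts on a space with basis $v_j$, $j\in\Z$, by
\[
T_{m,n}v_j=q^{n(j+m/2)}v_{j+m}.
\]
The elements $q^{\pm(j+1/2)}$, $0\le j\le9$, are distinct. By the Vandermonde determinant, each of the two algebras contains combinations $V_0,\dots,V_9$ of its generators with $m=1$ such that $V_iv_j=\delta_{ij}v_{j+1}$ for $0\le i,j\le9$. The only ordering of these operators that does not kill $v_0$ is $V_9\cdots V_1V_0$. It occurs once in \eqref{PI}, so the left side sends $v_0$ to $v_{10}\ne0$.
\end{proof}

\begin{remark}\label{rem-d}
Formula \eqref{classical} replaces \cite[Theorem 3.3]{Li}, where the Poisson bracket of exponentials is evaluated by the formula for operators. The flows close, and there is no perturbative term. The conclusion drawn there, that the quantum torus symmetry is lost, holds in the stronger form of Theorem \ref{nogo}.
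\end{remark}

\section{Multicomponent BKP hierarchy}

From now on $\g(\mathcal B)$ is the Lie algebra of $N\times N$ matrix pseudo-differential operators over $\mathcal B$ with $A^\dagger=-A$, where the adjoint includes transposition. This condition says that $A\pa^{-1}$ is self-adjoint. Taking adjoints commutes with taking differential parts, so
\[
A_+=A_{\ge1},\qquad A_-=A_{\le0}
\]
defines a splitting $\g=\g_+\oplus\g_-$ into subalgebras.

Put $\pi(A)=\frac12(A-A^\dagger)$. The leading coefficient $c$ of an element of $\g$ of order $d$ satisfies $c^T=(-1)^{d+1}c$, and every such $c$ is the leading coefficient of $\pi(c\pa^d)$. So the general element of $\g_-$ is
\[
\varphi=\sum_{j\ge0}\pi(u_j\pa^{-j}),\qquad u_j^T=(-1)^{j+1}u_j .
\]
The dependent variables are the independent entries of the $u_j$, and $\pa^iu_j$ now has weight $i+j$. The dressing operator $\Phi=e^\varphi$ satisfies $\Phi^\dagger=\Phi^{-1}$. With $L=\Phi\pa\Phi^{-1}$ and $R_i=\Phi E_{ii}\Phi^{-1}$, the $N$-component BKP hierarchy is
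\begin{equation}\label{sato}
\frac{\pa\Phi}{\pa t_n^i}=-(L^nR_i)_-\Phi,\qquad 1\le i\le N,\quad n=1,3,5,\dots .
\end{equation}

\begin{remark}\label{rem-proj}
For $N=1$ this is the BKP hierarchy. A twisted projection of the same kind appears in \cite{KL}. In \cite{Li} one takes $\Phi=1+\omega\pa^{-1}+\cdots$ and the projection $A_{<0}$; the constant diagonal matrix in the Lax operator there is removed by rescaling the times. For $A\in\g$ the coefficient $A_0$ is skew, and $A_{<0}\in\g$ if and only if $A_0$ is independent of $x$. Since $(LR_i)_0=[\omega,E_{ii}]$, for $N\ge2$ that projection preserves the B type condition only under extra constraints.

No solutions are lost in \eqref{sato}. For a solution in the sense of \cite{Li}, the skew matrices $(L^nR_i)_0$ are independent of $x$. The zero curvature equations, applied to constant vectors, show that the system $\pa g/\pa t_n^i=(L^nR_i)_0\,g$ is compatible. For an orthogonal solution $g$ independent of $x$, the operator $g^{-1}\Phi$ satisfies \eqref{sato}.
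\end{remark}

Take $t_3=t_3^N$ and $t_5=t_5^N$. Let $s$ consist of the $t_n^i-t_n^N$ with $n=3,5$ and $i<N$, and of all $t_n^i$ with $n\ne3,5$. In these coordinates $\pa_n=\sum_i\pa/\pa t_n^i$ for $n=3,5$. Local flows, $\delta_a$, local symmetries and flat elements are defined as in Section 2, with
\[
H_{t_n^i}=E_{ii}\pa^n,\qquad\Delta_n=\delta_{\pa^n}.
\]
In particular $\delta_a\Phi=-(\Phi a\Phi^{-1})_-\Phi$. Every flow that preserves the B type condition and is given by differential polynomials over $\F$ in the coefficients of $\Phi$ is local. Formula \eqref{expand} and Proposition \ref{comm} hold with the same proofs.

For column vector functions $f,g$ put
\[
f\wedge g=(f\pa^{-1}g^T-g\pa^{-1}f^T)\pa\in\g_- .
\]
If $P\in\g_+$, then $[P,K\pa]=(PK+KP^*)\pa$ for every operator $K$. Hence
\begin{equation}\label{leibniz}
[P,f\wedge g]_-=(Pf)\wedge g+f\wedge(Pg).
\end{equation}
Symbols are now defined by the waves $\mathsf ue^{zx}\wedge\mathsf ve^{wx}$, with $\mathsf u,\mathsf v\in\C^N$, extended linearly in $C=\mathsf u\mathsf v^T$. The symbol $\lambda(C;z,w)$ of $\lambda\in\A^1$ is linear in $C$, polynomial in $z,w$, and satisfies
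\begin{equation}\label{skew}
\lambda(C;z,w)=-\lambda(C^T;w,z).
\end{equation}

The functions with these properties form a free $\C[z+w,zw]$-module with basis
\begin{equation}\label{basis}
C_{ij}-C_{ji}\quad(i<j),\qquad (z-w)(C_{ij}+C_{ji})\quad(i\le j).
\end{equation}
All of them occur, because the $i$-th derivative of the coefficient of $\pa^{-j}$ in $\varphi$ has symbol $(-1)^j(z+w)^i(w^jC-z^jC^T)$. Expansion in powers of $z+w$ and $z-w$ shows that the dimensions agree in each weight. So we may identify $\A^1$ with this module, and $\A^r$ with its $r$-th symmetric power over $\C$. By \eqref{basis}, the values $\lambda(C;z,w)$, $\lambda\in\A^1$, determine $C$ when $z\ne w$. By \eqref{leibniz}, the linear part of $\Delta_n$ acts on $\A^r$ as multiplication by
\[
p_n=\sum_{i=1}^r(z_i^n+w_i^n).
\]

\begin{lemma}\label{symbols-N}
Statements {\rm(a)--(d)} of Lemma \ref{symbols} hold for the $N$-component hierarchy.
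\end{lemma}

\begin{proof}
(a) Argue as before, with $\pa$ of weight $1$. The linear part of $\delta_{c\pa^d}$ is induced by $C\mapsto z^dcC+w^dCc^T$, which is nonzero for $c\ne0$. A given leading term $c\pa^d$ is attained by $\pi(c\pa^d)_+$.

(b) Take $\theta=z^2-zw+w^2$, so that $\C[p_1,\theta]=\C[z+w,zw]$.

(c) Take the BKP dispersion polynomial $Q=p_1^6-5p_1^3p_3-5p_3^2+9p_1p_5$. It vanishes for $r=1$. For $r\ge2$ it equals $360$ when three variables are $1$ and the others are $0$.

(d) Let $\varphi_i=f_i\wedge g_i$ with $f_i=\mathsf u_ie^{z_ix}$ and $g_i=\mathsf v_ie^{w_ix}$. Write $\int e^{\alpha x}=\alpha^{-1}e^{\alpha x}$. For $f=\mathsf ue^{zx}$ put
\begin{equation}\label{action}
\varphi_i(f)=f_i\int g_i^Tf'-g_i\int f_i^Tf' .
\end{equation}
Expanded in $z^{-1}$, this is the usual action of the operator $\varphi_i$ on $f$. Let $\beta\lambda$ be the value of $\lambda$, at $x=0$, on
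\begin{equation}\label{beta-N}
\varphi_{12}=\tfrac12\bigl(\varphi_2(f_1)\wedge g_1+f_1\wedge\varphi_2(g_1)+\varphi_1(f_2)\wedge g_2+f_2\wedge\varphi_1(g_2)\bigr).
\end{equation}
The operator $P_i=[\pa^n,\varphi_i]_+$ equals $[\pa^n,\varphi_i]-(z_i^n+w_i^n)\varphi_i$. Hence
\[
P_if=(\pa^n-z^n-z_i^n-w_i^n)\varphi_i(f).
\]
With \eqref{leibniz} this gives
\[
p_n\varphi_{12}-[\pa^n,\varphi_{12}]_-=\tfrac12\bigl([\varphi_1,P_2]_-+[\varphi_2,P_1]_-\bigr).
\]
The right side is the polarization of the quadratic term in \eqref{expand}.
\end{proof}

\section{Matrix quantum torus and complete symmetry algebra of the multicomponent BKP hierarchy}

We have $\pa^\dagger=-\pa$ and $x^\dagger=x-\pa^{-1}$. Therefore $\tilde x=x-\frac12\pa^{-1}$ satisfies $\tilde x^\dagger=\tilde x$ and $[\pa,\tilde x]=1$. The operators
\[
T_{m,n}=\exp(\epsilon m\tilde x+hn\pa),\qquad m,n\in\Z,
\]
obey \eqref{QT} with $q=e^{\epsilon h}$, and $T_{m,n}^\dagger=T_{m,-n}$. They are joint eigenvectors of $\ad\pa$ and $\ad\tilde x$ with distinct eigenvalues, so they are linearly independent over $\K$.

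Let $\so_N(QT)$ be the Lie algebra of matrices over $QT$ with $A^\dagger=-A$. Lie algebras of this type occur in the theory of root graded Lie algebras \cite{CG}. It is spanned by
\[
G^{ij}_{m,n}=E_{ij}T_{m,n}-E_{ji}T_{m,-n}.
\]
Define
\[
\pa^{ij}_{m,n}=-\delta_{\Xi(G^{ij}_{m,n})},\qquad\Xi=\exp\Bigl(\ad\sum_{i,n}t_n^iE_{ii}\pa^n\Bigr).
\]

\begin{theorem}\label{torus-N}
The Taylor coefficients in $\epsilon,h$ of the flows $\pa^{ij}_{m,n}$ are local symmetries of the $N$-component BKP hierarchy. These flows give a faithful action of $\so_N(QT)$. With $A=(nm'-mn')/2$ and $B=(nm'+mn')/2$,
\begin{equation}\label{matrixQT}
\begin{split}
[\pa^{ij}_{m,n},\pa^{i'j'}_{m',n'}]={}&\delta_{ji'}q^{A}\pa^{ij'}_{m+m',n+n'}-\delta_{ij'}q^{-A}\pa^{i'j}_{m+m',n+n'}\\
&-\delta_{jj'}q^{B}\pa^{ii'}_{m+m',n-n'}+\delta_{ii'}q^{-B}\pa^{j'j}_{m+m',n-n'} .
\end{split}
\end{equation}
For $N\ge2$ this algebra contains $\mathfrak{gl}_{\lfloor N/2\rfloor}(QT)$.
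\end{theorem}

\begin{proof}
At $s=0$ the automorphism $\Xi$ replaces $x$ by $x+3t_3\pa^2+5t_5\pa^4$. So each Taylor coefficient of $\Xi(G^{ij}_{m,n})$ in $\epsilon,h$ belongs to $\g(\F)[[s]]$, and it is flat by construction. By Proposition \ref{comm}, $G\mapsto-\delta_{\Xi(G)}$ is a homomorphism. It is injective: $\delta_a=0$ gives $a_-=0$ in degree $0$, and then $a=0$ by (a).

Formula \eqref{matrixQT} follows from \eqref{QT} and the identity $[\pi(U),V]=\pi([U,V])$ for $V\in\g$.

Finally let $v_i=(e_{2i-1}+\sqrt{-1}\,e_{2i})/\sqrt2$, where $(e_i)$ is the standard basis of $\C^N$. The $P_{ij}=v_i\bar v_j^T$ are matrix units with $P_{ij}P_{i'j'}^T=P_{i'j'}^TP_{ij}=0$. Hence $E_{ij}T\mapsto P_{ij}T-P_{ij}^TT^\dagger$ is the required embedding.
\end{proof}

\begin{remark}\label{rem-N}
The flows $\pa^{ii}_{m,n}$ with $m,n\ge0$ span $N$ commuting copies of $QT^B_+$. For $\epsilon=1$ their dressed generators are
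\[
q^{mn/2}\bigl(e^{m\tilde M}q^{nL}-q^{-nL}e^{m\tilde M}\bigr)R_i,\qquad\tilde M=\Phi\,\Xi(x)\,\Phi^{-1}-\tfrac12L^{-1}.
\]
This is the corrected form of the $N$-fold product in \cite[Theorem 5.3]{Li}. The one-term relation stated there fails already for $N=1$. At zero times the undressed generators of \cite{Li} are $d_{m,n}=e^{mx}q^{n\pa}-\pa^{-1}q^{-n\pa}e^{mx}\pa$, with $q=e^h$. One finds $d_{1,0}=\pa^{-1}e^x\ne0$ and $[d_{0,1},d_{1,0}]=2h\,d_{1,0}+O(h^2)$, whereas $(q-1)d_{1,1}=h\,d_{1,0}+O(h^2)$.
\end{remark}

We now determine all local symmetries. For $c\in\so_N(\C)$ put $J_c=J_{\ad c}$ and $K_c=J_c-\delta_c$. Then $K_c\Phi=c\,\Phi$. By Proposition \ref{comm}, this constant rotation commutes with every $\delta_a$.

Let $\mathfrak l$ be the space of matrix polynomials $a(z)$ with $a(-z)^T=-a(z)$. Put
\[
\rho_a=\delta_{a(\pa)-a(0)}+J_{a(0)},\qquad\p=\{\rho_a:a\in\mathfrak l\}.
\]
Again $\p$ is graded by nonnegative weights and has finite dimensional components. Its elements commute with the $\Delta_n$.

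For a matrix differential operator $P$, define $\ell_P$ on $\A^1$ by
\[
(\ell_P\lambda)(f\wedge g)=\lambda(Pf\wedge g+f\wedge Pg)\quad\text{at }x=0 .
\]
Then $[\ell_P,\ell_{P'}]=-\ell_{[P,P']}$ and $p_n=\ell_{\pa^n}$. The linear part of $\rho_a$ is $\ell_{a(\pa)}$. It is induced by $C\mapsto a(z)C+Ca(w)^T$ and is nonzero for $a\ne0$.

\begin{proposition}\label{key-N}
Let $Y$ be a derivation with constant coefficients and $Y^{(0)}=0$. Suppose that
\[
[\Delta_1,Y]\equiv-J_\gamma,\qquad[\Delta_n,Y]\equiv\rho_{a_n}\quad(n=3,5),
\]
with $\gamma\in\so_N(\C)$ and $a_n\in\mathfrak l$. Then $\gamma=0$, and $Y$ is congruent to an element of $\p$.
\end{proposition}

\begin{proof}
\emph{Step 1: the linear part.} Put $Z=Y^{(1)}-\ell_{\gamma x}$. Then $[p_1,Z]=0$, and $[p_n,Z]=\ell_{b_n(\pa)}$ for $n=3,5$, where $b_n=a_n+n\gamma z^{n-1}\in\mathfrak l$. These commutators commute with $p_1,p_3,p_5$. On $\A^1$ we have
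\[
Q=0,\qquad \pa Q/\pa p_3=-15p_1(z^2+w^2),\qquad\pa Q/\pa p_5=9p_1 .
\]
So $[Q,Z]=0$ gives, for all $C$,
\begin{equation}\label{linear}
5(z^2+w^2)\bigl(b_3(z)C+Cb_3(w)^T\bigr)=3\bigl(b_5(z)C+Cb_5(w)^T\bigr).
\end{equation}
Applying $\pa_z\pa_w$ yields $z^{-1}b_3'(z)C=-w^{-1}Cb_3'(w)^T$. Thus $z^{-1}b_3'(z)$ is constant, skew and central, hence zero. So $b_3$ is a constant skew matrix. Applying $\pa_z$ to \eqref{linear} now gives $10z[b_3,C]=3b_5'(z)C$. Taking $C=1$ shows $b_5'=0$. Then $b_3=0$, and \eqref{linear} gives $b_5=0$.

Therefore $Z$ commutes with $p_1$ and $p_3$, and so with $\C[z+w,zw]$. The basis \eqref{basis} shows that
\[
(Z\lambda)(C;z,w)=\lambda\bigl(\mu(z,w)C;z,w\bigr),
\]
where $\mu(z,w)$ is a linear operator on matrices, rational in $z,w$, with poles only on $z=w$. By \eqref{skew},
\begin{equation}\label{musym}
\mu(w,z)(C^T)=(\mu(z,w)C)^T .
\end{equation}
Since $xe^{zx}=\pa_ze^{zx}$, the operator $\ell_{\gamma x}$ has order $\le1$ on symbols. So Lemma \ref{poles} applies to $Y$.

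\emph{Step 2: the resonance.} We take residues with respect to $w_1+z_2$ at a generic point $(z_1,w_1,z_2,w_2)=(z,-y,y,w)$. Only the terms of \eqref{beta-N} that pair $g_1$ with $f_2$ have a pole there. They are
\begin{equation}\label{polar}
\tfrac12\Bigl(f_1\int g_1^Tf_2'\Bigr)\wedge g_2-\tfrac12f_1\wedge\Bigl(g_2\int f_2^Tg_1'\Bigr).
\end{equation}
With $C_i=\mathsf u_i\mathsf v_i^T$, the residue of $\beta\lambda$ is therefore $y\,\lambda(C_1C_2;z,w)$. This also gives the residue of $(Z\beta-\beta Z)\lambda$.

To compute $\ell_{\gamma x}\beta\lambda$, multiply each of $f_1,g_1,f_2,g_2$ in turn by $\gamma x$. Here $\int$ is extended by differentiation in the exponent. The terms with $\gamma x$ outside the integrals add up to $\beta\ell_{\gamma x}\lambda$. Inside an integral, skewness of $\gamma$ gives
\[
(\gamma xg)^Tf'+g^T(\gamma xf)'=g^T\gamma f .
\]
So $(\ell_{\gamma x}\beta-\beta\ell_{\gamma x})\lambda$ is obtained from $\beta\lambda$ by replacing $f'$ with $\gamma f$ in \eqref{action}. By \eqref{polar}, its residue is $\lambda(C_1\gamma C_2;z,w)$.

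By Lemma \ref{poles}, the total residue vanishes for every $\lambda$. Hence
\begin{equation}\label{resonance}
y\Bigl(\bigl(\mu(z,-y)C_1\bigr)C_2+C_1\bigl(\mu(y,w)C_2\bigr)-\mu(z,w)(C_1C_2)\Bigr)+C_1\gamma C_2=0 .
\end{equation}
For generic $z,w$ the large bracket is regular at $y=0$. Thus $\gamma=0$, and the bracket vanishes identically.

\emph{Step 3: solution of the functional equation.} Put $y=1$ in \eqref{resonance}. Taking $(z,w)=(1,-1)$ shows that $\mu(1,-1)$ is a derivation of the matrix algebra, so it equals $\ad c_0$ for some matrix $c_0$. Taking $w=-1$, $C_1=1$, and then taking $C_2=1$, we get
\[
\mu(z,-1)C=(\mu(z,-1)1)C+[c_0,C],\qquad\mu(z,w)C=\mu(z,-1)C+C(\mu(1,w)1).
\]
Hence $\mu(z,w)C=a(z)C+C\tilde a(w)$ with rational matrices $a,\tilde a$. They are polynomials, because $a(z)+\tilde a(w)$ has poles only on $z=w$. By \eqref{musym}, $a-\tilde a^T$ is a constant scalar matrix. Adding opposite scalars to $a$ and $\tilde a$, we may assume $\tilde a=a^T$. Equation \eqref{resonance} then says $a(-y)^T+a(y)=0$, so $a\in\mathfrak l$. Now $Y-\rho_a$ has zero linear part, and Lemma \ref{poles} gives $Y\equiv\rho_a$.
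\end{proof}

\begin{theorem}\label{main-N}
For every $N\ge1$, the local symmetries of the $N$-component BKP hierarchy are exactly the flows
\[
X\Phi=-(\Phi a\Phi^{-1})_-\Phi+c\,\Phi,\qquad a\ \text{flat},\quad c\in\so_N(\C),
\]
and $a,c$ are unique. The symmetry algebra is isomorphic to the direct sum of the Lie algebra of flat elements and $\so_N(\C)$.

A flat element is determined by its value at $s=0$. These values are exactly the operators
\[
\sum_{j\le d}\pi\bigl(f_j(\Theta)\pa^j\bigr),\qquad\Theta=t_5+\tfrac35t_3\pa^{-2}+\tfrac15x\pa^{-4},
\]
where $d\in\Z$ and the $f_j(t_5)$ are arbitrary matrix functions of one variable, with entries in $\F$, such that $f_j^T=(-1)^{j+1}f_j$.
\end{theorem}

\begin{proof}
The flows $\delta_a+K_c$ are symmetries. Uniqueness follows from (a) as in Theorem \ref{main-d}. The direct sum structure follows from Proposition \ref{comm} and $[K_c,K_{c'}]=-K_{[c,c']}$. As in Theorem \ref{main-d}, it is enough to show that a local flow $X$ commuting with $D_3$ and $D_5$ equals $\delta_a+J_c$ with $c$ constant.

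Step 1 of that proof applies, with Lemma \ref{symbols-N} and Proposition \ref{key-N} in place of Lemma \ref{symbols} and Proposition \ref{key-d}. After subtracting some $\delta_a$, we may thus assume that $X$ is admissible of weight $\le0$ and that $X_{[0]}\equiv J_c$ with $c\in\so_N(\F)$. Here $c\mapsto J_c$ is extended $\F$-linearly.

The weight $0$ part of $[D_1,X]=0$ is
\[
[\Delta_1,X_{[-1]}]\equiv-J_{\pa_1c}.
\]
For $n=3,5$ we have $[\Delta_n,J_c]=0$. So $b_n$ in \eqref{adm} has order $\le n-1$, and
\[
[\Delta_n,X_{[-1]}]\equiv(\delta_{b_n})_{[n-1]}.
\]
By (a), the right side is congruent to an element of $\F\otimes\p$. Apply Proposition \ref{key-N} to the components of $X_{[-1]}$ along a basis of $\F$. It gives $\pa_1c=0$.

Consequently $X'=X-J_c$ is a local flow of weight $\le-1$, and
\[
[D_n,X']=\delta_{b_n}-J_{\pa_nc},\qquad n=3,5 .
\]
The highest weight part of the right side is again congruent to an element of $\F\otimes\p$. If $X'\not\equiv0$, Proposition \ref{key-N} applied to the components of its highest weight part would give a nonzero element of $\p$ of negative weight. So $X'\equiv0$. Then $\delta_{b_n}\equiv J_{\pa_nc}$, which by (a) forces $b_n=0$ and $\pa_nc=0$. Thus $c$ is constant and $X'$ is admissible. Lemma \ref{bound} gives $X'=0$.

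For the last assertion, restrict to $s=0$ as before and consider the equations $\pa_na=[\pa^n,a]$, $n=3,5$. They are satisfied by $f(\Theta)\pa^j$ and are preserved by $\dagger$. Conversely let $a=\sum_{j\le d}a_j\pa^j\in\g(\F)$ be a solution. The equation for $n=5$ gives $\pa_1a_d=\pa_1a_{d-1}=\pa_1a_{d-2}=0$, and the equation for $n=3$ then gives $\pa_3a_d=0$. So $a_d=f_d(t_5)$ with $f_d^T=(-1)^{d+1}f_d$. Subtract $\pi(f_d(\Theta)\pa^d)$ and repeat.
\end{proof}

Since $\so_1=0$, every local symmetry of the scalar BKP hierarchy is of Orlov--Schulman type.

\begin{thebibliography}{99}
\bibitem{CG} H. Chen, Y. Gao, $BC_N$-graded Lie algebras arising from fermionic representations, arXiv:math/0601284.
\bibitem{CCW} M. Chen, J. Cheng, J. Wang, Transformations of the 2-component BKP tau functions, arXiv:2511.15384.
\bibitem{DJKM} E. Date, M. Kashiwara, M. Jimbo, T. Miwa, Transformation groups for soliton equations, in: Nonlinear Integrable Systems---Classical Theory and Quantum Theory, World Scientific, 1983, 39--119.
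\bibitem{KL} V. Kac, J. van de Leur, The geometry of spinors and the multicomponent BKP and DKP hierarchies, arXiv:solv-int/9706006.
\bibitem{vdL} J. van de Leur, The Adler--Shiota--van Moerbeke formula for the BKP hierarchy, arXiv:hep-th/9411159.
\bibitem{Li} C. Li, Dispersionless and multicomponent BKP hierarchies with quantum torus symmetries, arXiv:1703.00101.
\bibitem{LC} C. Li, J. Cheng, Quantum torus symmetries of multicomponent modified KP hierarchy and reductions, arXiv:1907.04688.
\bibitem{LH} C. Li, J. He, Quantum torus symmetry of the KP, KdV and BKP hierarchies, arXiv:1312.0758.
\bibitem{LL} Q. Liu, C. Li, Quantum torus symmetries of the CKP and multi-component CKP hierarchies, arXiv:1710.10905.
\bibitem{NT} T. Nakatsu, K. Takasaki, Melting crystal, quantum torus and Toda hierarchy, Commun. Math. Phys. 285 (2009), 445--468.
\bibitem{OS} A. Yu. Orlov, E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986), 171--179.
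\bibitem{OW} A. Yu. Orlov, P. Winternitz, $P_\infty$ algebra of KP, free fermions and 2-cocycle in the Lie algebra of pseudodifferential operators, arXiv:solv-int/9701008.
\bibitem{R} Yu. P. Razmyslov, Identities of Algebras and Their Representations, Amer. Math. Soc., 1994.
\bibitem{SW} J. A. Sanders, J. P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations 147 (1998), 410--434.
\bibitem{T} K. Takasaki, Quasi-classical limit of BKP hierarchy and W-infinity symmetries, arXiv:hep-th/9301090.
\bibitem{Tu} M.-H. Tu, On the BKP hierarchy: additional symmetries, Fay identity and Adler--Shiota--van Moerbeke formula, arXiv:nlin/0611053.
\bibitem{W} J. P. Wang, On the structure of $(2+1)$-dimensional commutative and noncommutative integrable equations, arXiv:nlin/0606036.
\bibitem{Wu} C.-Z. Wu, From additional symmetries to linearization of Virasoro symmetries, arXiv:1112.0246.
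\bibitem{ZS} V. E. Zakharov, E. I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980), 192--202.
\end{thebibliography}

\end{document}
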